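\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\vH}{\check{\mathcal H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cov}{D\overset{f}{\Longrightarrow}D}

\begin{document}
\begin{frontmatter}
\title{A sharp topological persistence theorem for normally hyperbolic invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sp\'olnik and Capi\'nski showed that, under orientability and degree assumptions, a covering relation over a closed manifold $\Lambda$ makes the rational cohomology of $\Lambda$ inject into that of the invariant set $K$. Without either assumption, we construct a transfer in every generalized cohomology theory. It splits the injection whenever the base map acts invertibly, and it is a ring homomorphism when $K$ has finitely generated cohomology. A converse theorem determines exactly which cohomology classes, and which obstructions to lifting, are forced to persist. When the base map is a homotopy equivalence, the closed connected manifolds of dimension $\dim\Lambda$ that occur as $K$ are exactly those with an acyclic map to $\Lambda$. The manifold $\Lambda$ need not persist as a homotopy retract: a smooth $C^0$-small perturbation can replace a normally hyperbolic $3$-sphere by a Poincar\'e homology sphere.
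\end{abstract}

\begin{keyword}
normally hyperbolic invariant manifolds, covering relations, transfer, acyclic maps
\MSC[2010] 37D10, 37B30, 55R12
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper is about the topology that a normally hyperbolic invariant manifold (NHIM) passes on to the invariant set which replaces it when the rate conditions are lost. We begin with the background.

A closed manifold $\Lambda$, invariant under a diffeomorphism, is normally hyperbolic if the ambient tangent bundle along it splits invariantly as $T\Lambda\oplus E^u\oplus E^s$, where $E^u$ is expanded and $E^s$ is contracted at rates that dominate those on $T\Lambda$. Such manifolds survive $C^1$-small perturbations \cite{HPS}, and this property characterizes them \cite{Mane}. Without rate conditions the perturbed set may fail to be a manifold \cite{JK}. Floer \cite{Floer1,Floer2} proved that after a $C^0$-small perturbation its cohomology still contains that of $\Lambda$.

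Capi\'nski and Kubica \cite{CK} replaced smallness of the perturbation by a covering relation, in the spirit of \cite{ZG}, and showed that the invariant set $K$ projects onto $\Lambda$. The strongest result we know in this setting is due to Sp\'olnik and Capi\'nski \cite[Theorem 2]{SC}. It says that the projection $p:K\to\Lambda$ is injective on rational cohomology, provided that $\Lambda$ and $E^u$ are orientable and the map $\eta$ induced on the base has non-zero degree. There is a mod $2$ version in the non-orientable case.

The natural strengthening would be that $p$ has a section up to homotopy, or at least that the cohomology ring of $\Lambda$ is a retract of that of $K$. We show that both statements are false, even for the perturbations considered by Floer, and we prove the following in their place.
\begin{enumerate}
\item In every generalized cohomology theory on which $\eta$ acts invertibly, $p^*$ has a left inverse. No orientation is needed. The left inverse is a ring homomorphism if $K$ has finitely generated cohomology.
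\item For arbitrary $\eta$, we characterize the maps $X\to\Lambda$ through which $p$ can factor. In particular, we find exactly which cohomology classes must survive.
\item If $\eta$ is a homotopy equivalence and $K$ is a closed connected manifold of the same dimension as $\Lambda$, then $p^*$ is an isomorphism for all local coefficients. This is the only restriction on such $K$.
\end{enumerate}

The proof in \cite{SC} rests on a module structure on the Conley index. We work instead with long orbit segments and build a transfer from them. Several ingredients have precedents. The transfer is modelled on Dold's fixed point transfer \cite{Dold}, and the operator that we iterate is the index map of Conley theory \cite{RS}. For moduli spaces of holomorphic curves, injectivity in generalized cohomology was proved under orientation assumptions by Hirschi and Porcelli \cite{HP}, following Hofer \cite{Hofer}. For flows and ordinary cohomology, a ring retraction can also be extracted from Floer's module structure \cite{Floer1}. Two of our constructions use the idea of the anti-integrable limit \cite{AA}. Our main new tool is a mixing formula for the transfer, which substitutes for multiplicativity in discrete time.

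Section \ref{sec:main} states the results, with consequences and examples. Section \ref{sec:prelim} collects the standard facts we use. The transfer is constructed in Section \ref{sec:transfer}, the theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:concl} says what remains open.

\section{Statement of the main results}\label{sec:main}

Let $\Lambda$ be a closed connected smooth manifold of dimension $c$. Let $E^u,E^s$ be vector bundles over $\Lambda$ of ranks $u,s\ge0$, with continuous fibre norms, and let $\pi:E=E^u\oplus E^s\to\Lambda$ be the projection. Points of $E$ are written $(\theta;x,y)$. Put
\[
D=\{\|x\|\le1,\ \|y\|\le1\},\qquad D^-=D\cap\{\|x\|=1\},\qquad D^+=D\cap\{\|y\|=1\}.
\]
The unit disc and sphere bundles of $E^u$ are denoted by $D^u$ and $\partial D^u$.

\begin{definition}\label{def:cov}
A \emph{model} $(\eta,A)$ consists of a continuous map $\eta:\Lambda\to\Lambda$ and a continuous family of linear maps $A_\theta:E^u_\theta\to E^u_{\eta(\theta)}$ with $\|A_\theta x\|>\|x\|$ for $x\ne0$. For a continuous $f:E\to E$, we write $\cov$ (with this model) if there is a homotopy $h_t:D\to E$ such that
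\begin{gather*}
h_0=f|_D,\qquad h_1(\theta;x,y)=(\eta(\theta);A_\theta x,0),\\
h_t(D^-)\cap D=\emptyset,\qquad h_t(D)\cap D^+=\emptyset\qquad\text{for all }t\in[0,1].
\end{gather*}
\end{definition}

This is the covering relation of \cite{CK,SC} with the condition on the degree of $\eta$ deleted. Let $K=\operatorname{Inv}(D,f)$ be the union of the bi-infinite orbits contained in $D$, and put
\[
p=\pi|_K:K\to\Lambda,\qquad g=f|_K:K\to K .
\]

By a \emph{cohomology theory} $\cH$ we mean one represented by a spectrum. It is \emph{multiplicative} if this is a ring spectrum. Let $\vH^*(K)=\varinjlim\cH^*(U)$, where $U$ runs over the open neighbourhoods of $K$. For ordinary cohomology this is the Alexander--Spanier cohomology used in \cite{SC}. Define
\[
\cH^*_\eta(\Lambda)=\varinjlim\Big(\cH^*(\Lambda)\xrightarrow{\eta^*}\cH^*(\Lambda)\xrightarrow{\eta^*}\cdots\Big),
\]
and let $\kappa:\cH^*(\Lambda)\to\cH^*_\eta(\Lambda)$ be the map from the initial term. The map $\eta^*$ induces an automorphism of $\cH^*_\eta(\Lambda)$. If $\eta^*$ is bijective on $\cH^*(\Lambda)$, then $\kappa$ is an isomorphism.

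\begin{theorem}\label{thm:main}
Let $\cov$ and let $\cH$ be any cohomology theory. There is a homomorphism of graded groups $T:\vH^*(K)\to\cH^*_\eta(\Lambda)$, natural with respect to maps of spectra, with the following properties.
\begin{enumerate}
\item[1)] $T\circ p^*=\kappa$ and $T\circ g^*=\eta^*\circ T$.
\item[2)] If $\cH$ is multiplicative, then $T(p^*\alpha\cdot a)=\kappa(\alpha)\cdot T(a)$. Moreover, for any $a,b\in\vH^*(K)$ and all sufficiently large $l$,
\begin{equation}\label{eq:mixing}
T(a\cdot g^{l*}b)=T(a)\cdot\eta^{l*}T(b).
\end{equation}
\item[3)] If $\cH$ is multiplicative, then $T$ is a ring homomorphism in each of these cases:
\begin{enumerate}
\item[a)] each $\vH^i(K)$ is finitely generated over $\cH^0(\mathrm{pt})$;
\item[b)] $K$ is an absolute neighbourhood retract (ANR);
\item[c)] $g$ is homotopic to the identity, as happens when $f$ is the time-one map of a flow.
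\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:split}
Let $\cov$ and assume one of the following:
\begin{enumerate}
\item[i)] $\eta$ is a homotopy equivalence;
\item[ii)] $\Lambda$ is orientable, and $\deg\eta$ is non-zero and acts invertibly on $\cH^*(\mathrm{pt})$;
\item[iii)] $\deg_2\eta\ne0$, and all odd integers act invertibly on $\cH^*(\mathrm{pt})$.
\end{enumerate}
Then $p^*:\cH^*(\Lambda)\to\vH^*(K)$ is split injective. In the situation of Theorem \ref{thm:main}(3), it is split by a ring homomorphism.
\end{corollary}

For rational cohomology, (ii) and (iii) contain \cite[Theorem 2]{SC} and remove both of its orientability assumptions. Case (i) covers perturbations of NHIMs. It applies to integral cohomology, $K$-theory and stable cohomotopy alike.

We turn to the converse. A map $\xi:Y\to\Lambda$ \emph{lifts through} $q:X\to\Lambda$ if $\xi\simeq q\circ\sigma$ for some $\sigma:Y\to X$. Let $\hat E^u$ be the fibrewise one-point compactification of $E^u$, and define $\chi:D^u\to\hat E^u$ by $\chi(x)=x/(1-\|x\|)$.

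\begin{definition}
A \emph{deformed zero section} is the zero set of a map $\phi:D^u\to\hat E^u$ which is homotopic to $\chi$ through fibre-preserving maps (over $\id_\Lambda$) sending $\partial D^u$ to infinity.
\end{definition}

\begin{theorem}\label{thm:lift}
Fix $E^u$, a model $(\eta,A)$, and a map $q:X\to\Lambda$ from a CW complex. The following are equivalent.
\begin{enumerate}
\item[i)] For some $E^s$ and some $f$ satisfying $\cov$ with this model, $p$ lifts through $q$.
\item[ii)] For some deformed zero section $Z$ and some $m\ge0$, the map $\eta^m\circ\pi|_Z$ lifts through $q$.
\end{enumerate}
\end{theorem}

Condition (ii) does not involve $f$. For $u=0$ it says that an iterate of $\eta$ lifts through $q$. In general it is the Pontryagin--Thom form of the existence of such a lift after fibrewise suspension by $E^u$.

\begin{corollary}\label{cor:sharp}
Fix $E^u$ and a model. A class $\alpha\in\cH^*(\Lambda)$ satisfies $p^*\alpha\neq0$ for all $E^s$ and all $f$ with this model if and only if $\eta^{m*}\alpha\ne0$ for every $m\geq 0$.
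\end{corollary}

\begin{remark}
Some link between the coefficients and the degree is therefore necessary. For the dyadic solenoid in a solid torus, $\deg\eta=2$ and $\check H^1(K;\Z_2)=0$. Thus in \cite[Remark 3]{SC} the characteristic of the field should not divide $\deg\eta$.
\end{remark}

Next we classify the invariant sets which are again $c$-manifolds. A map of connected spaces is \emph{acyclic} if it induces isomorphisms on cohomology with coefficients in every local system on its target.

\begin{theorem}\label{thm:manifold}
Let $N$ be a closed connected topological $c$-manifold and let $q:N\to\Lambda$ be continuous. The following are equivalent.
\begin{enumerate}
\item[i)] For some $E^u,E^s$ there is $f$ with $\cov$ such that $\eta$ is a homotopy equivalence and some homeomorphism $K\to N$ carries $p$ to $q$.
\item[ii)] The map $q$ is acyclic.
\end{enumerate}
If (ii) holds, one can take $u=1$, $\eta=\id$ and $g=\id$.
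\end{theorem}

Hence such a manifold $K$ is homeomorphic to $\Lambda$ if $c\le2$. It is homotopy equivalent to $\Lambda$ if $\pi_1(K)$ has no non-trivial perfect normal subgroup. For $\Lambda=S^c$, the manifolds that occur are exactly the integral homology spheres.

Finally, both of the stronger statements from the Introduction fail for small smooth perturbations.

\begin{theorem}\label{thm:examples}
In each case below there are $C^\infty$ diffeomorphisms $f_\varepsilon$ of a trivial bundle $E$, for small $\varepsilon>0$, with the stated property. They satisfy the covering relation with $u=1$ and $\eta=\id$. As $\varepsilon\to0$ they converge uniformly to a diffeomorphism for which the zero section is a NHIM.
\begin{enumerate}
\item[a)] $\Lambda=S^2$ and $s=1$. No homomorphism of graded rings is left inverse to $p^*:H^*(S^2;\Q)\to\check H^*(K;\Q)$.
\item[b)] The Whitehead group of $\pi_1(\Lambda)$ vanishes, and $N$ is any closed connected smooth $c$-manifold with an acyclic map to $\Lambda$. The map $f_\varepsilon$ is the time-one map of a flow, and $K$ is a NHIM diffeomorphic to $N$.
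\end{enumerate}
\end{theorem}

By (a), the extra hypotheses in Theorem \ref{thm:main}(3) cannot be omitted. In (b), take $\Lambda=S^3$ and let $N$ be the Poincar\'e sphere. Every map $S^3\to N$ factors through the universal cover, so its degree is divisible by $120$. Thus $\Lambda$ is not a homotopy retract of $K$. As both spaces are ANRs, it is not a shape retract either.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bundles and neighbourhood retracts}

Only $f|_D$ affects the covering relation and $K$. A map defined on $D$ will be extended to $E$ by composing it with a retraction $E\to D$. Since $D$ is a deformation retract of $E$, the covering relation gives $\pi\circ f\simeq\eta\circ\pi$. We therefore identify $\cH^*(E)$ with $\cH^*(\Lambda)$, and $f^*$ with $\eta^*$.

Let $V$ be a vector bundle over $\Lambda$ with a continuous family of isomorphisms $C_\theta:V_\theta\to V_{\eta(\theta)}$. By homotopy invariance of pullbacks, there is a continuous family of isomorphisms
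\begin{equation}\label{eq:family}
C(t,z):V_{\pi(z)}\to V_{\pi(h_t(z))},\qquad C(1,z)=C_{\pi(z)},\qquad (t,z)\in[0,1]\times D.
\end{equation}

We use the following facts about ANRs \cite{Hu}.
\begin{itemize}
\item[(R1)] The mapping cylinder of a map of compact ANRs is an ANR. So is a union of two compact ANRs whose intersection is an ANR.
\item[(R2)] An inclusion of compact ANRs is a cofibration. If it is a homotopy equivalence, the subspace is a strong deformation retract.
\item[(R3)] If $K\subset E$ is a compact ANR, each neighbourhood $U$ of $K$ contains a neighbourhood $U'$ whose inclusion in $U$ is homotopic, relative to $K$, to a retraction onto $K$.
\item[(R4)] Let $Y$ be metric, let $X$ be a CW complex, and let $\xi:Y\to\Lambda$. If the restriction of $\xi$ to a compact set lifts through $q:X\to\Lambda$, so does its restriction to a neighbourhood of that set.
\end{itemize}
For (R4), note that the lift has values in a finite subcomplex. This subcomplex and $\Lambda$ are ANRs, so both the lift and the homotopy extend to a neighbourhood. For the same reason, $\vH^i(K)$ is the set of homotopy classes of maps from $K$ to the $i$-th space of an $\Omega$-spectrum for $\cH$. It is thus independent of the ambient space, and homotopy invariant.

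\subsection{Cohomology with compact supports}

For a locally compact ANR $V$, let $\cH^*_c(V)=\varinjlim\cH^*(V,V\setminus C)$, where $C\subset V$ is compact. A proper map $\varphi$ induces a pullback $\varphi^*$. An open inclusion induces, by excision, an extension by zero, which we always denote by $j_!$.

We write $\omega^*$ for stable cohomotopy. Every cohomology theory is a module over $\omega^*$, naturally in maps of spectra, and classes of even degree in $\omega^*$ act centrally \cite[Part III]{Adams}. Naturality of excision and of products gives two rules.
\begin{itemize}
\item \emph{Base change.} If $\varphi:V\to W$ is proper and $W'\subset W$ is open, then $\varphi^*j_!=j_!\varphi^*$ on $\cH^*_c(W')$. On the right, $\varphi$ is restricted to $\varphi^{-1}(W')$.
\item \emph{Projection formula.} If $V'\subset V$ is open, $a\in\cH^*(V)$ and $v\in\omega^*_c(V')$, then $j_!(a|_{V'}\cdot v)=a\cdot j_!v$. For multiplicative $\cH$ this also holds for $v\in\cH_c^*(V')$, with the factors in either order.
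\end{itemize}
Restrictions of classes to open subsets will usually be left implicit.

\subsection{Acyclic maps and cobordisms}

For spaces of CW homotopy type, acyclicity may equivalently be defined by homology with local coefficients. An acyclic map is surjective on fundamental groups, with perfect kernel. It is a homotopy equivalence if this kernel is trivial. See \cite{HH} for these facts.

\begin{lemma}\label{lem:double}
Let $P\subset Q$ be an acyclic inclusion of compact connected ANRs. Then the inclusion of either copy of $Q$ in $Q\cup_PQ$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
It is acyclic by excision. Since $\pi_1(P)\to\pi_1(Q)$ is onto, van Kampen's theorem shows that it is an isomorphism on $\pi_1$.
\end{proof}

We need the $s$-cobordism theorem \cite{Kervaire,Milnor} in the following form. Let $R$ be a compact connected smooth cobordism of dimension at least $6$ between manifolds, possibly with boundary. Suppose that the inclusions of both ends are homotopy equivalences and that the Whitehead group of $\pi_1(R)$ vanishes. Then any product structure on the (possibly empty) lateral boundary extends to a product structure on $R$.

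\section{A transfer for covering relations}\label{sec:transfer}

Throughout this section $\cov$. We first describe the spaces of orbit segments. Put $M=D\setminus D^-$ and
\[
\tilde M_n=\{(t,z): z,h_t(z),\dots,h_t^n(z)\in M\},\qquad M_n=\{z:(0,z)\in\tilde M_n\}.
\]
Thus $M_0=M$, and the preimage of $M_l$ under $f^n:M_n\to M$ is $M_{n+l}$. We call a pair $(m,n)$ \emph{admissible} for an open set $U\subset E$ if $f^m(M_{m+n})\subset U$. Increasing $m$ or $n$ preserves admissibility.

\begin{lemma}\label{lem:segments}
The set $\tilde M_n$ is open in $[0,1]\times M$, and $(t,z)\mapsto h_t^n(z)$ is a proper map $\tilde M_n\to M$. In particular, $M_n$ is open in $M$ and $f^n:M_n\to M$ is proper. Every open neighbourhood of $K$ has an admissible pair.
\end{lemma}
\begin{proof}
Let $\tilde h(t,z)=(t,h_t(z))$ on $[0,1]\times D$. Since $h_t(D^-)$ misses $D$, we have $\tilde M_1=\tilde h^{-1}([0,1]\times M)$. Since $M\setminus\operatorname{int}D\subset D^+$, this set equals $\tilde h^{-1}([0,1]\times\operatorname{int}D)$, so it is open. The preimage of a compact subset of $[0,1]\times M$ is closed in $[0,1]\times D$, so $\tilde h:\tilde M_1\to\tilde M_0$ is proper. The general case follows by induction from $\tilde M_{n+1}=\tilde h^{-1}(\tilde M_n)$.

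The midpoints of orbit segments $z_{-m},\dots,z_m$ in $D$ form a compact set, which decreases with $m$. By a diagonal argument the intersection of these sets is $K$. Hence $(m,m)$ is admissible for a given neighbourhood when $m$ is large.
\end{proof}

The next lemma is what makes orientations unnecessary.

\begin{lemma}\label{lem:stabilize}
By enlarging $E^u$, without changing $K$, $g$, $p$ or $\eta$, we can arrange that $E^u=\Lambda\times\R^k$ with $k$ even, and that $\theta\mapsto A_\theta\in GL(k,\R)$ is homotopic to the constant map with value $\id$.
\end{lemma}
\begin{proof}
Write $\underline\R^r$ for the trivial bundle, and choose $V_0$ with $E^u\oplus V_0\cong\underline\R^r$. The model gives $E^u\cong\eta^*E^u$, so
\[
\eta^*V_0\oplus\underline\R^r\cong\eta^*V_0\oplus\eta^*E^u\oplus V_0\cong V_0\oplus\underline\R^r .
\]
Hence $V_1=V_0\oplus\underline\R^r$ has a fibrewise isomorphism $C_1:V_1\to V_1$ over $\eta$. In a trivialization of $E^u\oplus V_1$, the map $A\oplus C_1$ is given by some $B:\Lambda\to GL(2r,\R)$. Put $V=V_1\oplus\underline\R^{2r}$ and $C=C_1\oplus B^{-1}$. Then $E^u\oplus V$ is trivial of rank $k=4r$. The map $A\oplus C=\operatorname{diag}(B,B^{-1})$ is homotopic to $\operatorname{diag}(BB^{-1},\id)=\id$ by the usual rotation of the two summands.

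Take $C(t,z)$ as in \eqref{eq:family} and a norm on $V$. Multiplying $C$ by a positive constant, we may assume that $\|C(t,z)w\|\ge2\|w\|$. Give $E^u\oplus V$ the maximum norm. Then
\[
h'_t(z,w)=(h_t(z),C(t,z)w)
\]
is a homotopy as in Definition \ref{def:cov}, with model $(\eta,A\oplus C)$. Bounded orbits of $h'_0$ have $w=0$, so the new invariant set is $K\times\{0\}$.
\end{proof}

For the rest of the section we assume the conclusion of Lemma \ref{lem:stabilize}. The trivialization need not be isometric.

The coordinate $x:M\to\R^k$ has a compact zero set. Pulling back the generator of $\omega^k(\R^k,\R^k\setminus0)$ gives a class $\tau\in\omega^k_c(M)$. The sets $D\cap\{\|x\|\le\rho\}$, $\rho<1$, are cofinal among the compact subsets of $M$. So the suspension isomorphism shows that
\begin{equation}\label{eq:thom}
\cH^*(E)\to\cH_c^{*+k}(M),\qquad\alpha\mapsto\alpha\cdot\tau
\end{equation}
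is bijective. Put $\tau_n=f^{n*}\tau\in\omega_c^k(M_n)$.

\begin{lemma}\label{lem:tau}
For every $n\geq0$ we have $j_!\tau_{n+1}=\tau_n$.
\end{lemma}
\begin{proof}
Pull $\tau$ back by the proper map $\tilde M_1\to M$ and extend it by zero to $[0,1]\times M$. The resulting class is represented on $[0,1]\times(M,M\setminus C)$ for some compact $C$, so its restrictions to $t=0$ and $t=1$ agree. The first is $j_!\tau_1$. The second is the pullback of the generator by $(\theta;x,y)\mapsto A_\theta x$, which equals $\tau$ by Lemma \ref{lem:stabilize}. This settles $n=0$. The general case follows by base change along $f^n:M_n\to M$.
\end{proof}

\begin{definition}
Let $(m,n)$ be admissible for $U$ and let $a\in\cH^*(U)$. Using \eqref{eq:thom}, define $T_m(a)\in\cH^*(E)$ by
\begin{equation}\label{eq:def}
T_m(a)\cdot\tau=j_!\big(f^{m*}a\cdot\tau_{m+n}\big),
\end{equation}
where $f^m:M_{m+n}\to U$, and $j_!$ is the extension from $M_{m+n}$ to $M$.
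\end{definition}

\begin{proposition}\label{prop:T}
The homomorphisms $T_m$ have the following properties.
\begin{enumerate}
\item[a)] $T_m(a)$ does not depend on $n$. It is unchanged when $a$ is restricted to a smaller open set on which $T_m$ is defined.
\item[b)] $T_{m+1}(a)=f^*T_m(a)=T_m(f^*a)$, where $f^*a\in\cH^*(f^{-1}U)$.
\item[c)] For $\alpha\in\cH^*(E)$ we have $T_m(\alpha|_U)=f^{m*}\alpha$. If $\cH$ is multiplicative, then $T_m(\alpha\cdot a)=f^{m*}\alpha\cdot T_m(a)$.
\item[d)] Let $\cH$ be multiplicative, let $(m,m)$ be admissible for $U$, and let $l\ge2m$. For all $a,b\in\cH^*(U)$, the class $a\cdot f^{l*}b$ on $U\cap f^{-l}U$ satisfies
\[
T_m(a\cdot f^{l*}b)=T_m(a)\cdot f^{l*}T_m(b).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Independence of $n$, and part (c), follow from Lemma \ref{lem:tau} and the projection formula. Compatibility with restriction is then clear from \eqref{eq:def}.

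For (b), pull \eqref{eq:def} back by $f:M_1\to M$ and extend by zero to $M$. The left side becomes $f^*T_m(a)\cdot j_!\tau_1=f^*T_m(a)\cdot\tau$. By base change the right side becomes
\[
j_!\big(f^{(m+1)*}a\cdot\tau_{m+n+1}\big).
\]
This expression defines $T_{m+1}(a)$. It also defines $T_m(f^*a)$, because $(m,n+1)$ is admissible for $f^{-1}U$.

For (d), note that $(m,l+m)$ is admissible for $U\cap f^{-l}U$. Thus $T_m(a\cdot f^{l*}b)\cdot\tau$ is the extension by zero of
\[
f^{m*}a\cdot f^{l*}\big(f^{m*}b\cdot\tau_{2m}\big)\in\cH^*_c(M_{l+2m}).
\]
We first extend to $M_l$. Since $l\ge2m$, the class $f^{m*}a$ is defined on all of $M_l$. The projection formula and base change along $f^l:M_l\to M$ give
\[
f^{m*}a\cdot f^{l*}\big(T_m(b)\cdot\tau\big)=f^{m*}a\cdot\tau_l\cdot f^{l*}T_m(b)\in\cH^*_c(M_l).
\]
The last factor is defined on all of $E$. Extending to $M$ therefore gives $T_m(a)\cdot\tau\cdot f^{l*}T_m(b)$. As $\tau$ is central, (d) follows from \eqref{eq:thom}.
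\end{proof}

It will be essential that the bound on $l$ in (d) depends only on $U$.

\begin{remark}\label{rem:local}
The same proofs apply to singular cohomology with local coefficients, with $\tau$ replaced by its image in $H^k_c(M;\Z)$. For a local system $\cL$ on $E$ one obtains
\[
T_m:H^*(U;\cL)\to H^*(E;f^{m*}\cL),
\]
natural in $\cL$. In (c) and (d), products have coefficients in the tensor product of the systems involved.
\end{remark}

\begin{remark}
Let $K^+$ be the set of points whose forward orbits stay in $D$. Each open neighbourhood of $K^+$ has an admissible pair $(0,n)$. So $T_0$ splits $\cH^*(\Lambda)\to\vH^*(K^+)$ for every $\cH$ and every $\eta$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

Theorem \ref{thm:main} is obtained by passing to the limit in Proposition \ref{prop:T}. Theorem \ref{thm:lift} comes from viewing orbit segments as zeros of a fibre-preserving map, and conversely. The rigidity in Theorem \ref{thm:manifold} holds because, by Poincar\'e duality, a multiplicative map which is injective in the top degree is injective in all degrees.

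\subsection{The transfer on the invariant set}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:stabilize}. Write $[\alpha,m]\in\cH^*_\eta(\Lambda)$ for the image of $\alpha$ from the $m$-th term, so that
\[
[\alpha,m]=[\eta^*\alpha,m+1],\qquad\kappa(\alpha)=[\alpha,0],\qquad\eta^*[\alpha,m]=[\eta^*\alpha,m].
\]
Represent an element of $\vH^*(K)$ by $a\in\cH^*(U)$, and put $T(a)=[T_m(a),m]$ for large $m$. This is well defined by Proposition \ref{prop:T}(a,b). It is natural in $\cH$, since every operation in \eqref{eq:def} is. Parts (1) and (2) follow from Proposition \ref{prop:T}(b,c,d).

For (3), let $a,b\in\vH^*(K)$ be homogeneous. We claim that all the classes $g^{l*}a$, $l\ge0$, extend to a single neighbourhood $U$. In case (a), choose $U$ so that finitely many generators in the degree of $a$ extend. In case (b), choose $U$ retracting onto $K$. In case (c), $g^{l*}a=a$.

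Shrink $U$ so that $b$ extends as well. Choose $(m,m)$ admissible for $U$ and set $l=2m$. By Proposition \ref{prop:T}(d), formula \eqref{eq:mixing} holds with this $l$ for any two classes that extend to $U$. Applying it to $g^{l*}a$ and $b$, we get
\[
\eta^{l*}T(ab)=T(g^{l*}a\cdot g^{l*}b)=T(g^{l*}a)\cdot\eta^{l*}T(b)=\eta^{l*}\big(T(a)T(b)\big).
\]
Since $\eta^*$ is an automorphism of $\cH_\eta^*(\Lambda)$, we have $T(ab)=T(a)T(b)$. Also $T(1)=1$ by (1).

It remains to justify the example in (c). The covering relation gives $K\subset\operatorname{int}D$. If $f=\varphi^1$ for a flow $\varphi^t$, then $\varphi^t(K)$ is $f$-invariant, and for small $|t|$ it lies in $D$ and hence in $K$. So the flow preserves $K$ and joins $g$ to the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
It suffices to show that $\eta^*$ is bijective on $\cH^*(\Lambda)$, which is clear in case (i). Let $\ell$ be any prime not dividing $\deg\eta$ in case (ii), and let $\ell=2$ in case (iii). With coefficients in $\Z_\ell$ we have $\eta_*(\eta^*\alpha\frown[\Lambda])=d\,\alpha\frown[\Lambda]$, where $d\neq0$ is the degree mod $\ell$. By Poincar\'e duality, $\eta_*$ is onto on $H_*(\Lambda;\Z_\ell)$, and hence bijective.

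The reduced integral homology of the mapping cone of $\eta$ is therefore finite, of order prime to every such $\ell$. This order acts invertibly on $\cH^*(\mathrm{pt})$. The Atiyah--Hirzebruch spectral sequence shows that the reduced $\cH$-cohomology of the cone vanishes.
\end{proof}

\subsection{The lifting criterion}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Here $E^u$ is not enlarged.

(i)$\Rightarrow$(ii). By (R4), $\pi|_U$ lifts through $q$ for some open $U\supset K$. Choose $(m,m)$ admissible for $U$ and put $n=2m$. Then $\eta^m\circ\pi\simeq\pi\circ f^m$ lifts through $q$ on $M_n$. It is enough to find a deformed zero section inside $M_n$.

Extend $A$ to a family $A(t,z)$ as in \eqref{eq:family}. On the open subset $\Omega=\tilde M_n\cap([0,1]\times D^u)$ of $[0,1]\times D^u$, put
\[
\phi_t(z)=A(t,z)^{-1}A(t,h_t(z))^{-1}\cdots A(t,h_t^{n-1}(z))^{-1}\,\chi\big(x(h_t^n(z))\big)\in E^u_{\pi(z)} .
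\]
Outside $\Omega$, and in particular on $\partial D^u$, put $\phi_t(z)=\infty$. The maps $A(t,z)$ are uniformly bounded, so a bound on $\|\phi_t(z)\|$ keeps $h_t^n(z)$ in a compact subset of $M$. By Lemma \ref{lem:segments}, it keeps $(t,z)$ in a compact subset of $\Omega$. Hence $\phi_t$ is a continuous homotopy.

Write $A^n$ for the $n$-th iterate of the bundle map $A$. Then $\phi_1(x)=x/(1-\|A^nx\|)$ where $\|A^nx\|<1$, and $\phi_1(x)=\infty$ elsewhere. Linear interpolation between $\|A^nx\|$ and $\|x\|$ deforms $\phi_1$ to $\chi$. Thus $\phi_0^{-1}(0)\subset M_n$ is a deformed zero section.

(ii)$\Rightarrow$(i). Let $Z=\phi_0^{-1}(0)$, where $\phi_t$ is a homotopy as in the definition, with $\phi_1=\chi$. By (R4) there is $\lambda\ge1$ such that $\eta^m\circ\pi$ lifts through $q$ on
\[
Z_\lambda=\{z\in D^u:\|\phi_0(z)\|\le1/\lambda\}.
\]
Choose $\rho>1$ with $\|A_\theta\|\le\rho$ for all $\theta$. Define a fibre-preserving map $e:\hat E^u\to E^u\times\R$ by
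\[
e(v)=\begin{cases}
(v,0),&\|v\|\le\rho,\\
(\rho v/\|v\|,\ 2\|v\|/\rho-2),&\rho\le\|v\|\le2\rho,\\
(2\rho^2v/\|v\|^2,\ 2),&\|v\|\ge2\rho,
\end{cases}
\]
with $e(\infty)=(0,2)$. Writing $e(v)=(x',w')$, we have:
\begin{equation}\label{eq:e}
\text{if }\|x'\|\le1,\text{ then either }w'=2,\text{ or }w'=0\text{ and }\|v\|\le1 .
\end{equation}

Take an embedding $\iota:D^u\to\R^r$ with $\|\iota\|\le1/2$. Let $E^s$ be trivial with fibre $\R\times(\R^r)^m$, normed by the maximum over the factors. For $z\in D^u$ put
\[
f(z,w,y_1,\dots,y_m)=\big(e(\lambda A\phi_0(z)),\ \iota(z),\ y_1/2,\dots,y_{m-1}/2\big).
\]
If $m=0$, only the first entry is present.

To verify the covering relation, first shrink the $y$-components to zero. Next replace $\phi_0$ by $\phi_t$. Finally replace the argument $\lambda A\chi(x)$ of $e$ by
\[
\frac{((1-t)\lambda+t)\,Ax}{1-(1-t)\|x\|},\qquad 0\le t\le1 .
\]
This ends at the model. On $D^-$ the argument of $e$ always has norm greater than $1$, so by \eqref{eq:e} the image of $D^-$ misses $D$. By \eqref{eq:e} again, the image of $D$ misses $D^+$.

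Consider a bi-infinite orbit in $D$, with $D^u$-components $z_i$. By \eqref{eq:e} we have $\|\lambda A\phi_0(z_i)\|\le1$, so $z_i\in Z_\lambda$. The point $z_{-m}$ is a continuous function of the point at time $0$, since for $m\geq1$ it equals $\iota^{-1}(2^{m-1}y_m)$. This gives a map $\zeta:K\to Z_\lambda$ with $p=\eta^m\circ\pi\circ\zeta$. Hence $p$ lifts through $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $\eta^{m*}\alpha\ne0$ for all $m$, then $Tp^*\alpha=\kappa(\alpha)\ne0$. If $\eta^{m*}\alpha=0$, apply Theorem \ref{thm:lift} with $q=\eta^m$ and with $Z$ the zero section. For the resulting $f$ we have $p^*\alpha=0$.
\end{proof}

\subsection{Invariant sets which are manifolds}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
(i)$\Rightarrow$(ii). Apply Lemma \ref{lem:stabilize}. We identify local systems on $\Lambda$ with local systems on $E$, and use the same letters for their restrictions to $K$. By (R3), $H^*(K;\cL)=\varinjlim H^*(U;\cL)$, and there is a single $U$ for which $H^*(U;\cL)\to H^*(K;\cL)$ is onto for every $\cL$.

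The map $f:E\to E$ is a homotopy equivalence. So Remark \ref{rem:local} gives maps
\[
T=(f^{m*})^{-1}\circ T_m:H^*(K;\cL)\to H^*(E;\cL)=H^*(\Lambda;\cL),
\]
natural in $\cL$, with $Tp^*=\id$ and $Tg^*=f^*T$. Let $(m,m)$ be admissible for $U$ and let $l=2m$. For classes $a,b$ on $K$ with coefficients in any two such systems, Proposition \ref{prop:T}(d) yields
\[
f^{l*}T(ab)=T(g^{l*}a\cdot g^{l*}b)=f^{l*}T(a)\cdot f^{l*}T(b).
\]
Hence $T(ab)=T(a)T(b)$.

Let $\cO$ and $\cO_K$ be the orientation systems of $\Lambda$ and $K$. By Poincar\'e duality, $H^c(K;\cO)$ is $\Z$ if $\cO|_K\cong\cO_K$, and is $\Z_2$ otherwise. It contains $H^c(\Lambda;\cO)=\Z$ as a direct summand. So $\cO|_K\cong\cO_K$ and $p^*$ is bijective on $H^c(-;\cO)$. Tensoring with $\Q/\Z$, we see that $p^*$, and hence $T$, is bijective on $H^c(-;\cO\otimes\Q/\Z)$.

Now let $0\ne b\in H^i(K;\cL)$, and put $\cL'=\operatorname{Hom}(\cL,\cO\otimes\Q/\Z)$. Since $\Q/\Z$ is an injective group,
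\[
H^{c-i}(K;\cL')\cong\operatorname{Hom}\big(H_{c-i}(K;\cL\otimes\cO),\Q/\Z\big).
\]
So some $a\in H^{c-i}(K;\cL')$ is non-zero on the Poincar\'e dual of $b$. This means that $\operatorname{ev}_*(ab)\ne0$, where $\operatorname{ev}:\cL'\otimes\cL\to\cO\otimes\Q/\Z$ is evaluation. Then
\[
\operatorname{ev}_*\big(T(a)T(b)\big)=T(\operatorname{ev}_*(ab))\ne0,
\]
and so $T(b)\ne0$. Thus $T$ is injective. As $Tp^*=\id$, the map $p^*$ is bijective for every $\cL$.

(ii)$\Rightarrow$(i). The map $q$ is onto, because it is non-zero on $H_c(-;\Z_2)$. Choose an embedding $\iota:N\to\R^s$ with $\|\iota\|\le1/2$, and let $E=\Lambda\times\R\times\R^s$. With $\gamma(x)=\max(0,1-2|x|)$, put
\[
J=\{(q(z);x,\gamma(x)\iota(z)):z\in N,\ |x|\le1\}\subset D .
\]
The slice $J_0=J\cap\{x=0\}$ is a copy of $N$ on which $\pi=q$. Each half $J\cap\{\pm x\ge0\}$ is the mapping cylinder of $q$, with a collar attached to $\Lambda$. By (R1) and Lemma \ref{lem:double}, $J$ is an ANR and the inclusion $\Lambda\times\{(1,0)\}\subset J$ is a homotopy equivalence. Hence so is $J\subset D$.

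The ANR $J\cup D^-$ strongly deformation retracts onto $J$, by shrinking $y$ within $D^-$. By (R2), it is itself a strong deformation retract of $D$. Combining the two deformations, we obtain $r_t:D\to D$ with
\[
r_0=\id,\qquad r_t|_J=\id,\qquad r_t(D^-)\subset D^-,\qquad r_1(D)=J .
\]
Let $\beta(x)=\gamma(2x)/\gamma(x)$ for $|x|\le1/4$, and $\beta(x)=0$ otherwise. This function is continuous, with values in $[0,1]$. Define
\[
\Gamma(\theta;x,y)=(\theta;2x,\beta(x)y),\qquad f=\Gamma\circ r_1 .
\]
Shrink the $y$-component of $f$ to zero, and then deform $r_1$ to the identity. Throughout this homotopy the $y$-component has norm at most $1/2$, and on $D^-$ the $x$-component is $\pm2$. So $\cov$ with $\eta=\id$ and $A=2$.

Finally, $K\subset f(D)\cap D=\Gamma(J)\cap D\subset J$. On $J$ the map $f=\Gamma$ doubles $x$, and it fixes $J_0$ pointwise. Therefore $K=J_0$ and $g=\id$.
\end{proof}

\subsection{Smooth examples}

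\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Let $Z\subset S^2\times(-1,1)$ be the torus obtained from $S^2\times\{0\}$ by adding a small handle. It separates the two ends of $S^2\times\R$. So there is a smooth function $\phi$ on $S^2\times\R$ with zero set $Z$ and with $\phi(\theta,x)=x$ for $|x|\ge1$. For $\lambda\ge3$ and $0<\varepsilon\le1$, put
\[
f_\varepsilon(\theta;x,y)=\big(\theta;\ \lambda\varepsilon\phi(\theta,x/\varepsilon)+y,\ x/2\big).
\]
These maps are diffeomorphisms, and they converge uniformly to $(\theta;\lambda x+y,x/2)$. The limit fixes the zero section pointwise and is linear and hyperbolic on the fibres. The straight-line homotopy from $f_\varepsilon$ to $(\theta;\lambda x,0)$ gives the covering relation.

Along an orbit in $D$, the numbers $v_i=x_i/\varepsilon$ are bounded and satisfy
\[
\lambda\phi(\theta,v_i)=v_{i+1}-v_{i-1}/2 .
\]
If $\rho=\sup|v_i|$ exceeded $1$, we would get $\lambda\rho\le3\rho/2$, which is false. So $\rho\le1$ and $|\phi(\theta,v_i)|\le3/(2\lambda)$. Fix $\lambda$ so large that this confines $(\theta,v_i)$ to a tubular neighbourhood of $Z$. Then $p$ lifts through the projection $Z\to S^2$.

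Every class in $H^2(Z;\Q)$ is a product of two classes of degree one. Hence so is $p^*\alpha$, where $\alpha$ generates $H^2(S^2;\Q)$. Since $H^1(S^2;\Q)=0$, any homomorphism of graded rings into $H^*(S^2;\Q)$ sends $p^*\alpha$ to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
We build an isolating block for $N$ and show that it is diffeomorphic to $D$.

\emph{Step 1: the block.} Let $s\ge\max(2c+1,6)$ and $B=\Lambda\times\{y\in\R^s:\|y\|\le1\}$, with the Euclidean norm. Embed $N$ smoothly in the interior of $B$, with first component a smooth acyclic map. Choose a smooth $G:B\to[0,1]$ with $G^{-1}(0)=N$ and $G^{-1}(1)=\partial B$, equal to the squared distance from $N$ near $N$ and to $\|y\|^2$ near $\partial B$. Fix $\delta>0$ so small that $P=\{G\le\delta\}$ is a tubular neighbourhood near which $G$ is the squared distance. Put
\[
R=\{(z,x)\in B\times[-1,1]:G(z)\le\delta+(1-\delta)x^2\},\qquad Y=(-\nabla G,\ x).
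\]
Let $R^-=B\times\{\pm1\}$, and let $R^+\subset R$ be the set where $G(z)=\delta+(1-\delta)x^2$. The derivative of $G-(1-\delta)x^2$ along $Y$ is
\[
-|\nabla G|^2-2(1-\delta)x^2 .
\]
It is negative on $R^+$, because $\delta$ is a regular value of $G$. So $R$ is a manifold with corners along $\partial B\times\{\pm1\}$. The field $Y$ points strictly inwards across $R^+$ and strictly outwards across $R^-$.

A full orbit in $R$ has $x=0$. It then stays in $P\times\{0\}$, and so it lies in $N\times\{0\}$. This set is a normally hyperbolic manifold of equilibria.

\emph{Step 2: the block is a product.} The halves $R\cap\{\pm x\ge0\}$ deformation retract onto $B\times\{\pm1\}$ and meet in $P\times\{0\}$. The inclusion $P\subset B$ is acyclic. By Lemma \ref{lem:double}, both inclusions $B\times\{\pm1\}\subset R$ are homotopy equivalences.

The lateral boundary $R^+$ is homeomorphic to $W\cup_{\partial P}W$, where $W=\{G\ge\delta\}\subset B$. By general position, $\pi_1(\partial B)\cong\pi_1(W)\cong\pi_1(B)$. So every local system on $W$ extends to $B$, and excision gives
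\[
H^*(W,\partial P;\cL)=H^*(B,P;\cL)=0 .
\]
Thus $\partial P\subset W$ is acyclic. By Lefschetz duality $H_*(W,\partial B;\cL)=0$ for every $\cL$, so $\partial B\subset W$ is a homotopy equivalence. Lemma \ref{lem:double} now shows that both inclusions $\partial B\times\{\pm1\}\subset R^+$ are homotopy equivalences.

Apply the $s$-cobordism theorem first to $R^+$ and then to $R$. We obtain a diffeomorphism from $R$ to $B\times[-1,1]=D\subset E=\Lambda\times\R\times\R^s$ which takes $R^\pm$ to $D^\pm$. We use it to transport $Y$ and $N$ to $D$.

\emph{Step 3: a small perturbation.} For $\rho>0$ consider the following condition on a vector field: on $\rho D$, the derivative of $|x|$ is positive where $|x|=\rho$, and the derivative of $\|y\|$ is negative where $\|y\|=\rho$. The field $Y_0=(0;x,-y)$ satisfies it for all $\rho$. Any smooth extension of $Y$ satisfies it for $\rho$ close to $1$. The condition is convex, so a cut-off gives an extension of $Y$ to $E$ which satisfies it for all $\rho\ge1$ and equals $Y_0$ outside $2D$. By considering the least $\rho$ for which $\rho D$ contains a given compact invariant set, we see that every such set lies in $D$, and hence in $N$.

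Push $Y$ forward by the fibre dilation with factor $\varepsilon$. Multiply the result by a smooth function $E\to[\varepsilon,1]$ equal to $\varepsilon$ on $2\varepsilon D$ and to $1$ outside $3\varepsilon D$. The field $Y_\varepsilon$ so obtained satisfies $\sup|Y_\varepsilon-Y_0|=O(\varepsilon)$. Its bounded orbits are exactly the points of $\varepsilon N$, which is a normally hyperbolic manifold of equilibria.

By Gronwall's inequality, the time-one maps $f_\varepsilon$ of $Y_\varepsilon$ converge uniformly to $(\theta;\mathrm{e}x,y/\mathrm{e})$. For small $\varepsilon$, join $f_\varepsilon$ to this map along short geodesics and then shrink the $y$-component. This gives the covering relation. A bounded orbit of $f_\varepsilon$ lies on a bounded orbit of the flow, so $K=\varepsilon N$.
\end{proof}

\section{Conclusions}\label{sec:concl}

When the base map of a covering relation is a homotopy equivalence, every cohomology of $\Lambda$ is a direct summand of that of the invariant set. In multiplicative theories it is a retract as a ring if the invariant set has finitely generated cohomology, but not in general. A retraction up to homotopy can fail even when the invariant set is itself a NHIM. The exact statements are Theorem \ref{thm:lift} for lifting problems and Theorem \ref{thm:manifold} for manifolds of the original dimension.

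We have not classified all compacta that occur as invariant sets, nor the manifolds of dimension greater than $c$. Our general converse constructions choose a stable bundle of large rank, and the smooth realization assumes that the Whitehead group vanishes. It would be interesting to know which invariant sets occur when both ranks are prescribed.

\end{document}
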